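\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{What Games Reveal about Choice Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We ask when types with different hierarchies of choice functions can be forced to act differently in a finite game. For any compact class of regular decision criteria that includes expected utility, we prove that this is always possible if and only if the class is identified as a one-person model of random choice. The condition holds for maxmin, Choquet and variational preferences and for minimax regret, even when these criteria coexist. It also holds for smooth ambiguity with a known attitude, but it fails for general monotone preferences. Our games assign questions to the players by private lots, and we show that beyond expected utility such lots are indispensable.
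\end{abstract}

\section{Introduction}

This work is about the behavioral content of interactive hierarchies. Epstein and Wang \cite{EW96} and Di Tillio \cite{DT08} describe a player by a hierarchy of preferences. Galeazzi and Marti \cite{GM23} pass to hierarchies of choice functions, so as to include menu-dependent criteria such as minimax regret. The higher levels of these hierarchies record choices between bets on the opponents' attitudes. Nobody can settle such a bet, because only actions are observed. Accordingly, \cite{GM23} read hierarchies as mental states and leave their behavioral interpretation open.

Under expected utility the question has a well-known answer. Two types have different hierarchies exactly if they are \emph{strategically distinguishable}, meaning that in some finite game they share no rationalizable action \cite{DFM06,DFM07,BMT17}. The proofs construct a game in which everybody reports her hierarchy almost truthfully. Under ambiguity no such game exists, even for the first level of the hierarchy.

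We determine when the conclusion holds nevertheless. Call a class of decision criteria \emph{identified} if the distribution of the criteria in a population can be recovered from the frequencies with which acts are chosen from menus. This condition involves one decision maker at a time, finitely many states and no hierarchies. Our main result, Theorem~\ref{t:main}, says that hierarchies characterize strategic distinguishability if and only if the class is identified. It does not assume transitivity or any other classical consistency axiom for choice across menus.

We then verify the condition for the standard models of ambiguity and regret (Theorem~\ref{t:id}). In particular, we cover the situation that motivates \cite{GM23}, where players are uncertain at all orders about whether their opponents maximize expected utility, maximinimize or minimize regret. For unrestricted preferences the condition fails, so that the universal choice structure draws distinctions that no game can enforce. For countable structures, Theorem~\ref{t:tests} describes exactly which distinctions remain.

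Subsections~\ref{s:lit} and~\ref{s:ex} review earlier work and explain the main idea on an example. Section~\ref{s:prel} fixes the setting, Section~\ref{s:dist} contains the characterizations, and Section~\ref{s:amb} applies them. Section~\ref{s:disc} comments on the assumptions. Proofs are in the appendix.

\subsection{Related literature}\label{s:lit}

The closest work is by Bergemann, Morris and Takahashi \cite{BMT17}, from whom we take the notion of distinguishability. They treat interdependent expected utility, unifying results of Abreu and Matsushima \cite{AM92} and of Dekel, Fudenberg and Morris \cite{DFM06,DFM07}. Giving rapidly decreasing weights to successive levels is a device from \cite{AM92,BMT17}. Rationalizability for general preferences goes back to Epstein \cite{Ep97}. We know of no earlier characterization of distinguishability beyond expected utility.

The obstacles to eliciting ambiguous beliefs from one agent are well documented. Sets of priors admit no continuous strictly proper scoring rule \cite{SSK12}, and an agent who answers several questions can hedge across them \cite{Ba15}. Randomized remedies are proposed in \cite{BHL22,SCM25}. As in \cite{BHL22}, our randomization precedes the decision. Our players, however, see and answer only the question that was drawn. Their opponents bet on the answer with the inverse-probability weights of \cite{HT52}.

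Identification of random choice was proved by Gul and Pesendorfer \cite{GP06} for expected utility, by Lu \cite{Lu21} for a model of random ambiguity aversion, and by Yang and Kopylov \cite{YK23} for quasi-linear utility. The last step in our proof of Theorem~\ref{t:id}(a) is the familiar quasi-linear argument. The additional work lies in separating regret minimizers from all other types. Lin \cite{Li26} studies identification through the distribution of the indifference set at a fixed alternative, which is also our route to Theorem~\ref{t:id}(b). The example behind Proposition~\ref{p:red} adapts his version of a construction of Fishburn \cite{Fi98}.

\subsection{A motivational example}\label{s:ex}

There are two states, $0$ and $1$. Bob is a maximinimizer whose probability for state $1$ is an interval $[\underline p,\overline p]$, with $\underline p\in\{0.1,0.3\}$ and $\overline p\in\{0.7,0.9\}$. Ann is uncertain about which of these four types she faces, and we would like to offer her bets on the matter.

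No menu makes Bob reveal his type. Call an act rising if it pays at least as much in state $1$ as in state $0$, and falling otherwise. The value of a rising act depends only on $\underline p$, and that of a falling act only on $\overline p$. Given a menu, take a pair of a type and an act with the highest value among all such pairs. A second type gives this act the same value. Hence \emph{two of the four types always share an optimal act}.

Now let $f$ pay $-0.2$ in state $0$ and $0.8$ in state $1$, and let $g$ pay the reverse. Consider the menus $\{0,f\}$, $\{0,g\}$ and $\{0,f,g\}$. Write $x$ for the indicator of $\underline p=0.1$ and $y$ for the indicator of $\overline p=0.9$. The indicators of Bob choosing $0$ from the three menus are $x$, $y$ and $xy$. Together with the constants they span all functions of his type. Suppose that Bob's menu is drawn uniformly by lot, and let $Y_k$ equal $3$ if he gets the $k$-th menu and chooses $0$, and $0$ otherwise. Then the payment
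\[
 1-Y_1-Y_2+Y_3
\]
has expectation $(1-x)(1-y)$. For Ann it is exactly a bet on Bob's interval being $[0.3,0.7]$. In the same way she can be offered any bet on his type, although no menu separates the four types.

\section{Preliminaries}\label{s:prel}

\subsection{Acts and choice functions}

There are $N\ge2$ players. Outcomes lie in $Z=\R^d$, and an objective lottery over outcomes is identified with its mean. Each player $i$ has a nonzero \emph{numeraire} $e_i\in Z$, written $e$ if the player is clear. In the leading case outcomes are profiles of utility payoffs and $e_i$ is the $i$-th unit vector.

An \emph{act} on a measurable space $X$ is a bounded measurable map $X\to Z$. For acts and real functions, $f_n\to f$ means that the sequence is uniformly bounded and converges pointwise. A \emph{choice function} $C$ selects a non-empty subset of each finite non-empty set of acts. A \emph{menu} is a list $K=(f_1,\dots,f_k)$, and $C[K]$ is the set of indices $m$ with $f_m\in C(\{f_1,\dots,f_k\})$. For $a\in\R^k$ we write $K+a$ for the menu $(f_m+a_me)_m$, and we put $K^b=K+(b,0,\dots,0)$. The \emph{marginal} of $C$ along a measurable $\kappa:X\to X'$ is given by $C^\kappa[f_1,\dots,f_k]=C[f_1\circ\kappa,\dots,f_k\circ\kappa]$.

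\begin{definition}
A choice function is \emph{regular} if it satisfies the following conditions.
\begin{itemize}
\item[(C)] If $K_n\to K$ and $m\in C[K_n]$ for all $n$, then $m\in C[K]$.
\item[(R)] If $m\in C[K]$ and $K'$ results from adding $be$ to the $m$-th act, where $b>0$, then $C[K']=\{m\}$.
\end{itemize}
\end{definition}
Thus choices are continuous, and a sure bonus breaks a tie.

\subsection{Choice structures and hierarchies}

Let $S$ be a finite set of states. A \emph{choice structure} over $S$ gives each player $i$ a non-empty measurable space $T_i$, and each type $t\in T_i$ a choice function $\theta_i(t)$ over acts on $S\times T_{-i}$, such that all sets
\begin{equation}\label{e:event}
 \{t\in T_i\mid m\in\theta_i(t)[K]\}
\end{equation}
are measurable. It is \emph{regular} if all $\theta_i(t)$ are. It is \emph{countable} if all $T_i$ are countable and discrete. Types from different structures are compared in the disjoint union.

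Let $\B_{i,0}$ be the trivial algebra on $T_i$. Let $\B_{i,n+1}$ be the algebra generated by the sets \eqref{e:event}, where $K$ consists of finite-valued acts that are measurable for the product algebra of $2^S$ and the $\B_{j,n}$ with $j\neq i$. Two types have the \emph{same hierarchy} if no set in any $\B_{i,n}$ separates them. This is the notion of \cite{GM23}, since $\B_{i,n}$ is the algebra induced by their map to $n$-th order attitudes. They take the opponent's action in a fixed game as the basic uncertainty, which corresponds to letting $S$ be the set of action profiles and having each type ignore her own coordinate.

\subsection{Games}

In a \emph{game}, each player $i$ privately draws a \emph{lot} $q_i$ from a finite set $Q_i$ according to a known distribution $p_i$ with full support. Lots are independent of each other and of states and types. She then picks an action from a finite non-empty set $M_i(q_i)$, and an outcome $g(s,q,m)\in Z$ results. The game is \emph{static} if all $Q_i$ are singletons.

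A \emph{conjecture} of $i$ is a measurable map $\sigma$ that assigns to each $(s,t_{-i},q_{-i})$ a distribution on $\prod_{j\ne i}M_j(q_j)$. At the lot $q_i$ it induces the menu $K(\sigma,q_i)$ of the acts
\[
 f_{m_i}(s,t_{-i})=\sum_{q_{-i},\,m_{-i}}p_{-i}(q_{-i})\,\sigma(m_{-i}\mid s,t_{-i},q_{-i})\,g(s,q,m),\qquad m_i\in M_i(q_i).
\]
The \emph{best replies} of $t$ are the elements of $\theta_i(t)[K(\sigma,q_i)]$. Put $R_i^0(t,q_i)=M_i(q_i)$. Let $R_i^{r+1}(t,q_i)$ be the set of best replies to conjectures that are everywhere supported in $\prod_{j\ne i}R_j^r(t_j,q_j)$. These sets decrease with $r$, and their intersection $R_i(t,q_i)$ is the set of \emph{rationalizable} actions.

A \emph{strategy} measurably assigns a distribution on $M_i(q_i)$ to each pair $(t,q_i)$. An \emph{equilibrium} is a profile of strategies in which, for each type and lot, only best replies to the product of the other strategies are used. By induction on $r$, equilibrium actions are rationalizable.

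\begin{definition}
Types $t,t'\in T_i$ are \emph{distinguishable} if there is a game with a lot $q\in Q_i$ such that $R_i(t,q)\cap R_i(t',q)=\emptyset$.
\end{definition}

\subsection{Decision theories}

\begin{definition}
A \emph{decision theory} $\D$ assigns to each player $i$ and each finite non-empty set $X$ a set $\D_i(X)$ of regular choice functions over acts on $X$, with a compact metrizable topology, such that:
\begin{enumerate}
\item if $C_n\to C$, $K_n\to K$ and $m\in C_n[K_n]$ for all $n$, then $m\in C[K]$;
\item marginals along any map $X\to X'$ take $\D_i(X)$ into $\D_i(X')$;
\item for some linear $u_i:Z\to\R$ with $u_i(e_i)=1$, maximization of expected $u_i$ under any $p\in\Delta(X)$ belongs to $\D_i(X)$.
\end{enumerate}
A \emph{$\D$-structure} is a regular choice structure in which every marginal of every $\theta_i(t)$ on a finite set $X$ lies in $\D_i(X)$.
\end{definition}

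\begin{definition}
The theory $\D$ is \emph{identified} if, for all $i$ and $X$, each Borel probability measure $\mu$ on $\D_i(X)$ is determined by its \emph{choice frequencies} $\mu\{C\mid m\in C[K]\}$.
\end{definition}

\section{Strategic distinguishability}\label{s:dist}

One half of the relation between hierarchies and behavior needs no assumptions.

\begin{proposition}\label{p:easy}
In any choice structure the sets $R_i(t,q)$ are non-empty, and types with the same hierarchy are not distinguishable.
\end{proposition}

\subsection{Tests}

For a regular $C$, a menu $K$ and $\delta>0$, let
\[
 w_{K,\delta}(C)=\tfrac1\delta\,\Leb\{b\in[0,\delta]\mid 1\in C[K^b]\}.
\]
This is the probability that the first act is chosen when it carries a uniformly drawn bonus. We say that an act on $S\times T_{-i}$ is \emph{built from} functions $\psi_{l,j}:T_j\to\R$ if it is a finite sum
\begin{equation}\label{e:built}
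 f(s,t_{-i})=\sum_l z_l(s)\prod_{j\ne i}\psi_{l,j}(t_j),\qquad z_l:S\to Z.
\end{equation}

\begin{definition}
\emph{Tests} are defined by simultaneous induction for all players. The constant $1$ is the trivial test of $i$. If the acts of $K$ are built from tests of the other players and $\delta>0$, then $t\mapsto w_{K,\delta}(\theta_i(t))$ is a test of $i$.
\end{definition}

A test is a finite expression, and it denotes a measurable function in every regular structure over $S$. Two tests of the same player are never multiplied in \eqref{e:built}, which reflects that she answers only one question. Tests can be read off rationalizable play, in games that do not depend on the structure.

\begin{proposition}\label{p:impl}
For every finite set of non-trivial tests there are games $G_2,G_3,\dots$ with the following property. To each test $\tau$ in the set, say of player $i$, there correspond $n$ equally likely lots of $i$ in $G_n$. For every type $t$ of $i$ in every regular structure over $S$, the fraction of these lots with $1\in R_i(t,q)$ and the fraction with $R_i(t,q)=\{1\}$ both converge to $\tau(t)$.
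\end{proposition}

In countable structures, games distinguish nothing beyond the tests.

\begin{theorem}\label{t:tests}
In a regular structure, types that differ on some test are distinguishable. If the structure is also countable, every game has an equilibrium in which types that agree on all tests play identically. Hence in a countable regular structure two types are distinguishable if and only if they differ on some test.
\end{theorem}

\subsection{Hierarchies and random choice}

A hierarchy also describes choices between bets on how an opponent would answer several questions at once. Our main result says when games recover this information.

\begin{theorem}\label{t:main}
For every decision theory $\D$ the following are equivalent.
\begin{itemize}
\item[(a)] $\D$ is identified.
\item[(b)] In every $\D$-structure over every finite set of states, two types of a player are distinguishable if and only if their hierarchies differ.
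\end{itemize}
\end{theorem}

The type spaces in (b) are arbitrary measurable spaces. No topology or countability is imposed on them.

\section{Ambiguity and regret}\label{s:amb}

\subsection{Identified theories}

Fix $L$ with $L\|e_i\|\ge1$ for all $i$, and give acts the supremum norm. A \emph{valuation} is an $L$-Lipschitz real functional $I$ on acts such that
\[
 I(0)=0,\qquad I(f+ce)=I(f)+c,\qquad I(f+he)\ge I(f)
\]
for all constants $c$ and bounded measurable $h\ge0$. Expected utility, maxmin \cite{GS89}, $\alpha$-maxmin, Choquet and variational preferences \cite{MMR06} all maximize valuations, for $L$ large enough.

A \emph{regret minimizer} \cite{Ha08,St11} has a linear $u:Z\to\R$ with $u(e)=1$ and $\|u\|\le L$, and a non-empty set $P$ of priors. Let $I_{u,P}(f)=\inf_{p\in P}\int u\circ f\,dp$. From the menu $K$ she chooses the acts that maximize
\[
 I_{u,P}(f_m-h_Ke),\qquad\text{where } h_K=\max_{m'} u\circ f_{m'} .
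\]

Finally, fix for each player a linear $u_i$ with $u_i(e_i)=1$ and an infinitely differentiable $\phi_i:\R\to\R$ with $\phi_i'>0$. A \emph{smooth} decision maker \cite{KMM05} maximizes $\int\phi_i(\int u_i\circ f\,dp)\,d\xi(p)$ for some probability measure $\xi$ on priors.

\begin{theorem}\label{t:id}
Each of the following classes is an identified decision theory:
\begin{itemize}
\item[(a)] all maximizers of valuations together with all regret minimizers;
\item[(b)] all smooth decision makers.
\end{itemize}
\end{theorem}

Call a valuation \emph{continuous} if $f_n\to f$ implies $I(f_n)\to I(f)$. On finite spaces this is automatic. For $I_{u,P}$ it holds whenever $\sup_{p\in P}p(E_n)\to0$ for all $E_n\downarrow\emptyset$.

\begin{corollary}\label{c:main}
Suppose that each type of a choice structure either maximizes a continuous valuation or minimizes regret with a continuous $I_{u,P}$. Then two types are distinguishable if and only if their hierarchies differ. The same holds if all types are smooth.
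\end{corollary}

\subsection{Strategic redundancy of preference hierarchies}

The universal structures of \cite{DT08,GM23} are non-redundant in the sense that distinct types have distinct hierarchies. This kind of non-redundancy does not guarantee distinct behavior.

\begin{proposition}\label{p:red}
There is a finite regular two-player structure, in which all types maximize complete, transitive, continuous and monotone preferences, with two types that have different hierarchies but are not distinguishable.
\end{proposition}

\subsection{Necessity of the lots}

The results of \cite{DFM06,BMT17} use static games. In that form they extend neither to maxmin nor to regret.

\begin{proposition}\label{p:static}
There is a finite two-player structure of maximinimizers with two types that have different hierarchies but share a rationalizable action in every static game. The same holds for regret minimizers.
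\end{proposition}

A publicly drawn lot would not help, since each of its realizations leaves a static game.

\subsection{Uniform estimation}

For valuations one can drop continuity and obtain a conclusion that is uniform over types. Suppose that every type $t$ maximizes a valuation $I_t$. Let $(\mathcal H_i)_i$ be the smallest family of uniformly closed algebras of bounded functions on the $T_i$ that contain the constants and such that $t\mapsto I_t(f)$ is in $\mathcal H_i$ whenever $f$ is built from members of the $\mathcal H_j$, $j\neq i$.

\begin{proposition}\label{p:unif}
For all $\psi\in\mathcal H_i$ and $\varepsilon>0$ there are a game and a real function $Y$ of $i$'s lot and action such that
$\bigl|\sum_q p_i(q)\,Y(q,m_q)-\psi(t)\bigr|<\varepsilon$
for all $t\in T_i$ and all selections $m_q\in R_i(t,q)$.
\end{proposition}

Consider maxmin players with known utilities on the space of all hierarchies of compact convex sets of priors (cf.\ \cite{Ah07}). Applying the Stone--Weierstrass theorem level by level shows that $\mathcal H_i$ contains all continuous functions. Any two distinct points of that space are therefore distinguishable.

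\section{Discussion}\label{s:disc}

\subsection{Bounded stakes}

Our games make large payments on rare events. If all types minimize regret or maximize positively homogeneous valuations, multiplying $g$ by a positive constant changes no best reply. The outcomes can then be confined to any neighborhood of $0$. This covers lotteries over finitely many prizes, once the uniform lottery is taken as the origin. In the other cases we do use the unboundedness of $Z$.

\subsection{Expected utility}

If all valuations are linear, the lots can be removed. Let each player submit a plan that specifies an action for every lot, and average the outcome over the lots. A plan is a best reply exactly if each of its components is. By induction on $r$, all components of a rationalizable plan are then rationalizable in the original game. A linear valuation may have a utility that depends on the opponents' types. So for finite $S$, and utilities that are bounded relative to a numeraire, Corollary~\ref{c:main} gives back the distinguishability result of \cite{BMT17}.

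\subsection{Scope of the assumptions}

A player chooses a pure action after seeing her lot, and she averages over the lots that she has not seen. She cannot commit beforehand to a plan or to a randomization. If she could commit to a plan and evaluated it by its average act, the game would be static and Proposition~\ref{p:static} would apply. Condition (R) excludes criteria with thick ties, such as maximality for an incomplete preference, about which we claim only Proposition~\ref{p:easy}. We also leave open whether smooth ambiguity is identified when $\phi_i$ is itself unknown.

\subsection{Interpretation of hierarchies}

Our results give an answer to the interpretive question raised in \cite{GM23}. Within an identified theory, the limiting frequencies of rationalizable play in the games of Proposition~\ref{p:impl} determine a type's hierarchy, so the hierarchy can be read as a description of behavior. In a theory that is not identified, there are different hierarchies that are compatible with the same behavior in every game.

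\begin{thebibliography}{MMR06}
\bibitem[AM92]{AM92} D.~Abreu and H.~Matsushima. Virtual implementation in iteratively undominated strategies: incomplete information. Mimeo, Princeton University, 1992.
\bibitem[Ahn07]{Ah07} D.~Ahn. Hierarchies of ambiguous beliefs. \emph{J. Econ. Theory} 136, 2007.
\bibitem[Bad15]{Ba15} S.~Bade. Randomization devices and the elicitation of ambiguity-averse preferences. \emph{J. Econ. Theory} 159, 2015.
\bibitem[BHL22]{BHL22} A.~Baillon, Y.~Halevy and C.~Li. Experimental elicitation of ambiguity attitude using the random incentive system. \emph{Exp. Econ.} 25, 2022.
\bibitem[BMT17]{BMT17} D.~Bergemann, S.~Morris and S.~Takahashi. Interdependent preferences and strategic distinguishability. \emph{J. Econ. Theory} 168, 2017.
\bibitem[CS54]{CS54} E.~Corominas and F.~Sunyer Balaguer. Condiciones para que una funci\'on infinitamente derivable sea un polinomio. \emph{Rev. Mat. Hisp.-Amer.} 14, 1954.
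\bibitem[DFM06]{DFM06} E.~Dekel, D.~Fudenberg and S.~Morris. Topologies on types. \emph{Theor. Econ.} 1, 2006.
\bibitem[DFM07]{DFM07} E.~Dekel, D.~Fudenberg and S.~Morris. Interim correlated rationalizability. \emph{Theor. Econ.} 2, 2007.
\bibitem[DT08]{DT08} A.~Di Tillio. Subjective expected utility in games. \emph{Theor. Econ.} 3, 2008.
\bibitem[Eps97]{Ep97} L.~Epstein. Preference, rationalizability and equilibrium. \emph{J. Econ. Theory} 73, 1997.
\bibitem[EW96]{EW96} L.~Epstein and T.~Wang. ``Beliefs about beliefs'' without probabilities. \emph{Econometrica} 64, 1996.
\bibitem[Fis98]{Fi98} P.~Fishburn. Stochastic utility. In \emph{Handbook of Utility Theory}, vol.~1. Kluwer, 1998.
\bibitem[GM23]{GM23} P.~Galeazzi and J.~Marti. Choice structures in games. arXiv preprint, April 2023.
\bibitem[GP06]{GP06} F.~Gul and W.~Pesendorfer. Random expected utility. \emph{Econometrica} 74, 2006.
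\bibitem[GS89]{GS89} I.~Gilboa and D.~Schmeidler. Maxmin expected utility with non-unique prior. \emph{J. Math. Econ.} 18, 1989.
\bibitem[Hay08]{Ha08} T.~Hayashi. Regret aversion and opportunity dependence. \emph{J. Econ. Theory} 139, 2008.
\bibitem[HT52]{HT52} D.~Horvitz and D.~Thompson. A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.} 47, 1952.
\bibitem[KMM05]{KMM05} P.~Klibanoff, M.~Marinacci and S.~Mukerji. A smooth model of decision making under ambiguity. \emph{Econometrica} 73, 2005.
\bibitem[Lin26]{Li26} Y.-H.~Lin. On the (non-)uniqueness of random non-expected utility. arXiv:2607.15790, 2026. See also arXiv:2009.04173.
\bibitem[Lu21]{Lu21} J.~Lu. Random ambiguity. \emph{Theor. Econ.} 16, 2021.
\bibitem[MMR06]{MMR06} F.~Maccheroni, M.~Marinacci and A.~Rustichini. Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica} 74, 2006.
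\bibitem[SCM25]{SCM25} A.~Singh, S.~L.~Chau and K.~Muandet. Truthful elicitation of imprecise forecasts. arXiv:2503.16395, 2025.
\bibitem[SSK12]{SSK12} T.~Seidenfeld, M.~Schervish and J.~Kadane. Forecasting with imprecise probabilities. \emph{Int. J. Approx. Reason.} 53, 2012.
\bibitem[Sto11]{St11} J.~Stoye. Axioms for minimax regret choice correspondences. \emph{J. Econ. Theory} 146, 2011.
\bibitem[YK23]{YK23} E.~Yang and I.~Kopylov. Random quasi-linear utility. \emph{J. Econ. Theory} 209, 2023.
\end{thebibliography}

\appendix

\section{Overview of the appendix}

The argument has three parts.

\textit{From tests to games.} Each test gets its own lots, and later tests get much rarer lots. Bets on earlier answers are scaled up so that they have the right mean, while bets placed by other players have a negligible mean.

\textit{From tests to hierarchies.} By duality, identification says that the functions $w_{K,\delta}$ span a dense subspace of the continuous functions on $\D_i(X)$. This replaces the identity $(1-x)(1-y)=1-x-y+xy$ of the example and lets us climb the hierarchy one level at a time.

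\textit{Identification.} Adding acts that are good in one state and very bad elsewhere moves a regret minimizer's benchmark at will. This separates her from the maximizers of valuations.

We use three standard facts about a compact metrizable space. A linear space of continuous functions is uniformly dense if no nonzero finite signed measure annihilates it. A family of continuous functions that separates points generates the Borel $\sigma$-algebra. A vector space that contains the continuous functions and is closed under bounded pointwise limits contains all bounded Borel functions.

\section{Preliminaries}

\subsection{Prices}

For a regular $C$ let $\pi(C,K)=\inf\{b\in\R\mid 1\in C[K^b]\}\in[-\infty,\infty]$.

\begin{lemma}\label{l:price}
Let $C$ be regular and $\pi=\pi(C,K)$.
\begin{enumerate}
\item If $b>\pi$ then $C[K^b]=\{1\}$, and if $b<\pi$ then $1\notin C[K^b]$.
\item As $\delta\downarrow0$, $w_{K,\delta}(C)$ tends to the indicator of $1\in C[K]$.
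\item If $K_n\to K$ then $w_{K_n,\delta}(C)\to w_{K,\delta}(C)$. Moreover, $w_{K,\delta}$ is continuous on each $\D_i(X)$.
\item For Lebesgue-almost all $a$, the set $C[K+a]$ is a singleton.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from (R) and the definition of $\pi$. With (C) it shows that $1\in C[K]$ if and only if $\pi\le0$, which gives item 2. By (C), for each $b$ we have $C[K_n^b]\subseteq C[K^b]$ for large $n$. By item 1, the indicator of $1\in C[K_n^b]$ thus converges to that of $1\in C[K^b]$ for all $b\neq\pi$, and dominated convergence applies. The same argument works for $C_n\to C$ in $\D_i(X)$. For item 4, let $m\ne m'$. The set of $a$ with $m,m'\in C[K+a]$ is closed by (C). By (R) it meets every line parallel to the $m$-th axis at most once, so it is null.
\end{proof}

The condition $\pi(C,K)<c$ holds exactly if $1\in C[K^b]$ for some rational $b<c$. Hence tests are measurable.

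\subsection{Iterated best replies}

A \emph{reply sequence} is a sequence of strategy profiles $\sigma^0,\sigma^1,\dots$ such that $\sigma^{r+1}$ uses only best replies to $\sigma^r$. Any finite initial segment can be continued, because choosing the best reply with the least index is measurable.

\begin{lemma}\label{l:seq}
If $t$ and $t'$ play identically in every profile of some reply sequence, then $R_i(t,q)\cap R_i(t',q)\ne\emptyset$ for all $q$.
\end{lemma}
\begin{proof}
By induction, $\sigma^r$ is supported in $R^r$. So the finite decreasing sets $R^r_i(t,q)\cap R^r_i(t',q)$ are all non-empty.
\end{proof}

\subsection{Limits of tests}

Given a regular structure, let $\E_i$ be the smallest vector space of bounded functions on $T_i$ that contains the tests and is closed under bounded pointwise limits. Its members are measurable. Types that agree on all tests agree on all of $\E_i$, since the bounded functions on which they agree form such a space.

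\begin{lemma}\label{l:closure}
If the acts of $K$ are built from members of the $\E_j$, $j\ne i$, then $w_{K,\delta}\circ\theta_i\in\E_i$.
\end{lemma}
\begin{proof}
Let $\E_j^0$ be the span of the tests. For a countable ordinal $\alpha>0$, let $\E_j^\alpha$ consist of the bounded pointwise limits of sequences from $\bigcup_{\beta<\alpha}\E_j^\beta$. These are increasing vector spaces whose union is $\E_j$. We use induction on the least $\alpha$ such that the finitely many factors occurring in $K$ all lie in the spaces $\E_j^\alpha$. If $\alpha=0$, expanding the products shows that $w_{K,\delta}\circ\theta_i$ is a test. Otherwise, approximating each factor gives menus $K_n\to K$, each of which has all its factors in a single earlier stage. Now apply the induction hypothesis and Lemma~\ref{l:price}(3).
\end{proof}

\section{Proofs for Section~\ref{s:dist}}

\subsection{Proposition~\ref{p:easy}}

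Let $\sigma^0$ always play the first action, and let $\sigma^{r+1}$ play the least best reply to $\sigma^r$. By induction, the set of types of $i$ that play a given action at a given lot under $\sigma^r$ lies in $\B_{i,r}$. Both claims now follow from Lemma~\ref{l:seq}, the first by taking $t=t'$.

\subsection{Proposition~\ref{p:impl}}\label{a:impl}

Enlarge the set so that it contains every non-trivial test used in the construction of its members. List it as $\tau_1,\dots,\tau_H$, with each test after those from which it is built. For $n\ge2$ and $0\le h\le H$ put $\varepsilon_h=n^{-N^h}$. Then $\varepsilon_h=\varepsilon_{h-1}^N$ and $\sum_{h\ge1}\varepsilon_h<1$.

\textit{The game $G_n$.} If $\tau_h$ is a test of $i$, then $i$ has lots $(h,1),\dots,(h,n)$, each of probability $\varepsilon_h/n$. Her remaining probability goes to an idle lot with a single action. For the trivial test put $Y(1)=1$. Let $Y(\tau_h)$ equal $1/\varepsilon_h$ if the owner of $\tau_h$ draws one of the lots $(h,k)$ and plays action $1$, and let it be $0$ otherwise.

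Let $\tau_h=w_{K,\delta}\circ\theta_i$, where the $m$-th act of $K$ is $\sum_l z_{m,l}(s)\prod_{j\ne i}\psi_{m,l,j}(t_j)$ with tests $\psi_{m,l,j}$. At the lot $(h,k)$ the actions of $i$ are the indices of $K$, and action $m$ contributes the vector
\[
 \one_{\{m=1\}}\frac{k\delta}{n}\,e_i+\sum_l z_{m,l}(s)\prod_{j\ne i}Y(\psi_{m,l,j}).
\]
An idle player contributes $0$. The outcome is the sum of the contributions of all players.

\textit{The contributions of the others are negligible.} A contribution made at a lot $(h,k)$ has norm at most $B\varepsilon_{h-1}^{-(N-1)}$, where $B$ does not depend on $n$. Fix any lot, action and conjecture of $i$, and any $(s,t_{-i})$. The expected contribution of a player $j\ne i$ then has norm at most
\begin{equation}\label{e:small}
 B\sum_{h=1}^H\varepsilon_h\,\varepsilon_{h-1}^{-(N-1)}=B\sum_{h=1}^H\varepsilon_{h-1}\le \frac{BH}{n}.
\end{equation}

\textit{Induction.} Let $\underline\tau_{h,n}(t)$ be the fraction of $k$ with $R_i^h(t,(h,k))=\{1\}$, and let $\overline\tau_{h,n}(t)$ be the fraction with $1\in R_i^h(t,(h,k))$. Since $\emptyset\ne R_i\subseteq R_i^h$, both fractions in the proposition lie between these two numbers. We show by induction on $h$ that both numbers converge to $\tau_h(t)$.

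Let $\sigma$ be a conjecture of $i$ that is supported in $R^{h-1}$. Consider tests $\tau_{h_j}$ of distinct opponents $j$, with all $h_j<h$. Since $R^{h-1}\subseteq R^{h_j}$ and the lots are independent,
\[
 \prod_j\underline\tau_{h_j,n}(t_j)\ \le\ \mathbb E_\sigma\Bigl[\prod_jY(\tau_{h_j})\Bigm| s,t_{-i}\Bigr]\ \le\ \prod_j\overline\tau_{h_j,n}(t_j).
\]
The two bounds lie in $[0,1]$, do not depend on $\sigma$, and converge to $\prod_j\tau_{h_j}(t_j)$ by the induction hypothesis. Together with \eqref{e:small} this shows the following. Along any subsequence of games, for any such conjectures $\sigma_n$ and any $k_n$ with $k_n\delta/n\to b$,
\begin{equation}\label{e:conv}
 K(\sigma_n,(h,k_n))\to K^b .
\end{equation}

Fix $t$, put $\pi=\pi(\theta_i(t),K)$, and let $c>\pi$ be real. We claim that for large $n$ we have $R_i^h(t,(h,k))=\{1\}$ for all $k$ with $k\delta/n\ge c$. Otherwise, along a subsequence, some fixed $m\ne1$ is a best reply to conjectures $\sigma_n$ at lots $(h,k_n)$ with $k_n\delta/n\to b\ge c$. By \eqref{e:conv} and (C) we get $m\in\theta_i(t)[K^b]$, contradicting Lemma~\ref{l:price}(1). In the same way, for real $c<\pi$ and large $n$, we have $1\notin R_i^h(t,(h,k))$ for all $k$ with $k\delta/n\le c$. Hence both fractions converge to $\frac1\delta\Leb\{b\in[0,\delta]\mid b>\pi\}=\tau_h(t)$.

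\subsection{Theorem~\ref{t:tests}}

Suppose that $\tau(t)>\tau(t')$. For large $n$, among the lots of $\tau$ in $G_n$, more satisfy $R_i(t,q)=\{1\}$ than satisfy $1\in R_i(t',q)$. Some lot therefore distinguishes $t$ from $t'$.

Now let the structure be countable and fix a game. Let $\Sigma$ be the set of strategy profiles for which all functions $t\mapsto\sigma_i(m\mid t,q)$ lie in $\E_i$. It is non-empty and convex. It is sequentially closed in a countable product of simplices, and hence compact. For $\delta>0$ and $\sigma\in\Sigma$ define
\[
 \Phi_\delta(\sigma)_i(m\mid t,q)=\delta^{-k}\,\Leb\{a\in[0,\delta]^k\mid m\in\theta_i(t)[K(\sigma_{-i},q)+a]\},\qquad k=|M_i(q)|.
\]
By Lemma~\ref{l:price}(4) these numbers sum to $1$ over $m$.

By Fubini's theorem, the right side is the average over $a_{-m}\in[0,\delta]^{k-1}$ of $w_{K',\delta}(\theta_i(t))$, where $K'$ is the menu $K(\sigma_{-i},q)+a$ with $a_m=0$ and with the $m$-th act listed first. The acts of $K'$ are built from members of the $\E_j$, so the integrand belongs to $\E_i$ by Lemma~\ref{l:closure}. By Lemma~\ref{l:price}(3) it is continuous in $(a_{-m},\sigma)$ for each $t$. The Riemann sums thus converge boundedly and pointwise, which gives $\Phi_\delta(\sigma)\in\Sigma$. By dominated convergence $\Phi_\delta$ is continuous.

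By the Schauder--Tychonoff theorem, $\Phi_{1/n}$ has a fixed point $\sigma^{(n)}$. Pass to a subsequence that converges to some $\sigma\in\Sigma$. If $\sigma_i(m\mid t,q)>0$, then for large $n$ there is $a_n\in[0,1/n]^k$ with $m\in\theta_i(t)[K(\sigma_{-i}^{(n)},q)+a_n]$. By (C), $m$ is a best reply to $\sigma$. So $\sigma$ is an equilibrium, and because it lies in $\Sigma$, types that agree on all tests play identically. The last claim of the theorem follows since equilibrium actions are rationalizable.

\subsection{Theorem~\ref{t:main}}

\subsubsection*{From (a) to (b)}

We first show that the functions $w_{K,\delta}$ span a dense subspace of the continuous functions on $\D_i(X)$. Suppose that a nonzero signed measure $\nu$ annihilates them. By Lemma~\ref{l:price}(2) and by reordering menus, $\nu\{C\mid m\in C[K]\}=0$ for all $K$ and $m$. A menu with one act shows that $\nu$ has total mass $0$. The normalized positive and negative parts of $\nu$ are then distinct probability measures with the same choice frequencies, contradicting (a).

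Fix a $\D$-structure. We prove by induction on $n$ that $\one_B\in\E_i$ for all $i$ and all $B\in\B_{i,n}$. This is clear for $n=0$. A set $B\in\B_{i,n+1}$ is a Boolean combination of finitely many sets \eqref{e:event}. The finitely many acts involved factor through a single map $\kappa:S\times T_{-i}\to X$ to a finite set. We can take the fibers of $\kappa$ to be finite disjoint unions of rectangles $\{s\}\times\prod_{j\ne i}B_j$ with $B_j\in\B_{j,n}$. Let $c(t)=\theta_i(t)^\kappa\in\D_i(X)$.

By the induction hypothesis, $f\circ\kappa$ is built from members of the $\E_j$ for every act $f$ on $X$. Lemma~\ref{l:closure} thus gives $w_{K,\delta}\circ c\in\E_i$ for every menu $K$ on $X$. The bounded functions $F$ on $\D_i(X)$ with $F\circ c\in\E_i$ form a vector space that is closed under bounded pointwise limits. By the first paragraph it contains all continuous functions, and hence all bounded Borel functions. The sets $\{C\mid m\in C[K]\}$ are closed, so $B$ is the preimage under $c$ of a Borel set. This completes the induction.

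Types with different hierarchies therefore differ on a member of $\E_i$, and so on some test. By Theorem~\ref{t:tests} they are distinguishable. The converse is Proposition~\ref{p:easy}.

\subsubsection*{From (b) to (a)}

Suppose that $\mu\ne\mu'$ on $\D_j(X)$ have the same choice frequencies. Replacing them by the normalized positive and negative parts of $\mu-\mu'$, we may assume that $\mu(W)=1$ and $\mu'(W)=0$ for some Borel set $W$.

Let $S=X$, and fix $s_0\in S$ and a player $i\ne j$. Put $T_j=\D_j(X)$ with its Borel sets, put $T_i=\{t_0,t,t'\}$, and give every other player a single type. A type $C\in T_j$ evaluates acts at $t_0$, which turns them into acts on $S$, and then applies $C$. The types $t$ and $t'$ maximize expected $u_i$. They are certain of $s_0$ and have beliefs $\mu$ and $\mu'$ about $T_j$. All remaining types maximize expected utility with an arbitrary point belief. This is a $\D$-structure.

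\textit{The hierarchies of $t$ and $t'$ differ.} The functions $w_{K,\delta}$ on $T_j$ are continuous, separate points by Lemma~\ref{l:price}(2), and are measurable for the $\sigma$-algebra generated by $\B_{j,1}$. So $\B_{j,1}$ generates the Borel sets, and $\mu(B)\ne\mu'(B)$ for some $B\in\B_{j,1}$. For $c$ strictly between these two numbers, $t$ and $t'$ choose differently from $(\one_Be_i,\,ce_i)$.

\textit{The types $t$ and $t'$ are not distinguishable.} Fix a game, a strategy profile and a lot of $j$. All types of $j$ then face the same menu $K$ of acts on $X$. We construct a best reply of $j$ that yields the same distribution of actions under $\mu$ and under $\mu'$.

Let $\nu=\mu+\mu'$. The set of pairs $(C,a)$ for which $C[K+a]$ is not a singleton is closed. By Lemma~\ref{l:price}(4) and Fubini's theorem, there are $a_n\to0$ such that $C[K+a_n]$ is a singleton for $\nu$-almost all $C$. Partition $T_j$ into finitely many Borel cells $D$, according to the value of $C[K]$ and membership in $W$. Along a subsequence, all the limits
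\[
 \lambda(m,D)=\lim_n\nu\{C\in D\mid m\in C[K+a_n]\}
\]
exist. We have $\sum_m\lambda(m,D)=\nu(D)$. By (C) and dominated convergence, $\lambda(m,D)=0$ unless $m\in C[K]$ on $D$. Let the types in $D$ play $m$ with probability $\lambda(m,D)/\nu(D)$, or their least best reply if $\nu(D)=0$. Under $\mu$, action $m$ then has probability
\[
 \sum_{D\subseteq W}\lambda(m,D)=\lim_n\mu\{C\mid m\in C[K+a_n]\}.
\]
The analogous formula holds for $\mu'$, and the two limits agree by assumption.

Start a reply sequence with constant strategies, and let $j$ use this construction at every step and lot. At every step $t$ and $t'$ assign the same expected utility to each action, so we can let them play identically. Lemma~\ref{l:seq} shows that they are not distinguishable. Hence (b) fails.

\section{Proofs for Section~\ref{s:amb}}

\subsection{Preliminary observations}

Maximizers of valuations and smooth decision makers clearly satisfy (R). Consider a regret minimizer who chooses $m$ from $K$. Let $y=h_K-u\circ f_m\ge0$ and $r=\sup_{p\in P}\int y\,dp$. Add $be$ to $f_m$, where $b>0$, and take $B>b$ with $y\le B$. The regret of act $m$ becomes $(y-b)^+\le(1-b/B)y$, so its maximal expected regret is at most $(1-b/B)r$. The regret of any other act does not decrease, and it is at least $b-y$. Its maximal expected regret is therefore at least $\max(r,b-r)$. This exceeds $(1-b/B)r$ both if $r>0$ and if $r=0$, which proves (R).

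Condition (C) holds for continuous valuations. It holds for regret with a continuous $I_{u,P}$, because $K_n\to K$ implies $h_{K_n}\to h_K$. For smooth decision makers it follows from dominated convergence. Each of the three classes is closed under marginals and contains expected utility. Thus Corollary~\ref{c:main} follows from Theorems~\ref{t:main} and~\ref{t:id}.

\subsection{Theorem~\ref{t:id}(a)}\label{a:id}

Fix a player and a finite $X$. By the Arzel\`a--Ascoli theorem, the set $\V$ of valuations is compact and metrizable under locally uniform convergence. We may take all sets of priors to be compact and convex. The set $\M\subseteq\V$ of all $I_{u,P}$ is then compact, as a continuous image of a compact set of parameters. Each $I\in\M$ determines $u$ and $P$. The function
\[
 \gamma(I)=-\sum_{x\in X}\bigl(I(\one_xe)+I(-\one_xe)\bigr)=\sum_{x\in X}\Bigl(\max_{p\in P}p(x)-\min_{p\in P}p(x)\Bigr)
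\]
is continuous on $\M$. It vanishes exactly if $P$ is a singleton, and in that case minimizing regret is the same as maximizing $I$.

Consider the compact space $\Theta=(\V\times\{0\})\cup\{(I,\gamma(I))\mid I\in\M\}$. Points of the first part stand for maximizers and points of the second part for regret minimizers. The relation $m\in C[K]$ is closed in the pair of parameter and menu on each of the two closed parts, and hence on $\Theta$. Let $\nu$ be a finite signed measure on $\Theta$ that vanishes on all sets $\{1\in C[K]\}$. We show that $\nu=0$. For differences of Dirac measures this says that distinct points of $\Theta$ are distinct choice functions, so that $\Theta$ provides the required topology. For general $\nu$ it gives identification.

Split $\nu$ into a measure $\nu_0$ on $\V$, for the maximizers, and a measure $\nu_1$ on $\M^\circ=\{I\in\M\mid\gamma(I)>0\}$, for the remaining regret minimizers. We regard $\nu_1$ as a measure on $\V$ as well. The sets
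\[
 A=\{I\in\V\mid I(f_2)\le0,\dots,I(f_k)\le0\},\qquad k\ge1,
\]
are closed under intersection and include $\V$. They generate the Borel sets, since $I(f)\le c$ is equivalent to $I(f-ce)\le0$. So a finite signed measure on $\V$ is determined by its values on them. For $h\in\R^X$ define $\rho_h:\V\to\V$ by
\[
 (\rho_hI)(f)=I(f-he)-I(-he).
\]
This is a homeomorphism with inverse $\rho_{-h}$. Finally, let $\V_*$ be the Borel set of those $I$ for which the non-increasing sequence $I(-n\one_{X\setminus\{x\}}e)$ tends to $-\infty$ for every $x\in X$.

Fix $A$ and $h$, and consider the menu
\[
 K_{c,n}=\bigl(0,f_2,\dots,f_k,(d_x)_{x\in X}\bigr),\qquad d_x=\bigl(h+c-n\one_{X\setminus\{x\}}\bigr)e .
\]
Here $c$ is an integer so large that $h+c\ge0$ and $h+c\ge L\|f_m\|$ for all $m$. Then every regret minimizer has the benchmark $h_{K_{c,n}}=h+c$.

A regret minimizer $I\in\M^\circ$ gives $d_x$ the score $-n\max_{p\in P}(1-p(x))$. This tends to $-\infty$, because $P$ is not a singleton. She gives $f_m$ the score $I(f_m-he)-c$, and the first act the score $I(-he)-c$. For large $n$ she therefore chooses the first act if and only if $\rho_hI\in A$.

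A maximizer $I$ chooses the first act if and only if $I\in A$ and $I(d_x)\le0$ for all $x$. The number $I(d_x)$ is non-increasing in $n$ and differs from $c+I(-n\one_{X\setminus\{x\}}e)$ by at most $L\|he\|$. If $I\in\V_*$, then for each $c$ all $I(d_x)$ are negative for large $n$. If $I\notin\V_*$, then for large $c$ some $I(d_x)$ is positive for all $n$.

Let first $n$ and then $c$ tend to infinity. Dominated convergence yields
\[
 \nu_0(A\cap\V_*)+\nu_1(\rho_h^{-1}[A])=0 .
\]
The first term does not involve $h$, and $\rho_0$ is the identity. Hence $\nu_1$ is invariant under every $\rho_h$. Because $\rho_h$ is a homeomorphism, the total variation measure $|\nu_1|$ is invariant too. Since $(\rho_hI)(he)=-I(-he)$, we obtain
\[
 \int\bigl(I(he)+I(-he)\bigr)\,d|\nu_1|(I)=0 .
\]
Summing over $h=\one_x$ gives $\int\gamma\,d|\nu_1|=0$. As $\gamma>0$ on $\M^\circ$, it follows that $\nu_1=0$. The menus $(0,f_2,\dots,f_k)$ now give $\nu_0(A)=0$ for all $A$, and so $\nu_0=0$.

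\subsection{Theorem~\ref{t:id}(b)}

Drop the index $i$, and let $U_\xi(f)=\int\phi(p\cdot(u\circ f))\,d\xi(p)$. Under locally uniform convergence these functionals form a compact metrizable space, being a continuous image of $\Delta(\Delta(X))$. The choice relation is closed. Since $U_\xi(ce)=\phi(c)$, distinct functionals have distinct certainty equivalents and give distinct choice functions.

An infinitely differentiable function on $\R$ that has at every point some vanishing derivative is a polynomial \cite{CS54}. So if $\phi$ is not a polynomial, there is $x_0$ with $\phi^{(n)}(x_0)\ne0$ for all $n\ge1$, and we put $n_*=\infty$. If $\phi$ is a polynomial of degree $n_*$, choose $x_0$ with $\phi^{(n)}(x_0)\ne0$ for $1\le n\le n_*$.

For $g\in\R^X$ let $c_g(U)$ be the unique $c$ with $U((g+c)e)=\phi(x_0)$. It is continuous in $U$. The first act of the menu $(x_0e,(g_2+b_2)e,\dots,(g_k+b_k)e)$ is chosen if and only if $c_{g_m}(U)\ge b_m$ for all $m$. Choice frequencies therefore determine the joint law of any finitely many $c_g$. It remains to show that the $c_g$ separate points.

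Fix $g$, and regard $V=p\cdot g$ as a bounded random variable under $\xi$. The function $c(\eta)=c_{\eta g}(U_\xi)$ satisfies
\[
 \mathbb E\,\phi\bigl(\eta V+c(\eta)\bigr)=\phi(x_0),\qquad c(0)=x_0,
\]
and it is infinitely differentiable by the implicit function theorem. Differentiate $n$ times at $\eta=0$. This expresses $\phi^{(n)}(x_0)\,\mathbb E V^n$ as a linear combination of $1,\mathbb EV,\dots,\mathbb EV^{n-1}$, with coefficients that depend only on the functions $\phi$ and $c$. By induction, $c$ determines $\mathbb EV^n$ for all finite $n\le n_*$. These moments determine $\mathbb E\,\phi(V)=U_\xi(ge)$. In the polynomial case this is immediate, and otherwise they determine the law of the bounded variable $V$. Since $U_\xi(f)=U_\xi((u\circ f)e)$, the $c_g$ determine $U_\xi$.

\subsection{Propositions~\ref{p:red} and~\ref{p:static}}

In both examples $S=\{0,1\}$, outcomes are payoff pairs, and each player cares only about her own payoff. Ann has types $t_0,t,t'$, where $t_0$ has an arbitrary point belief, and $t$ and $t'$ are certain of state $0$. Bob has four types, all certain of $t_0$. Against a given strategy and at a given lot, they all face the same menu of payoff vectors $y=(y_0,y_1)$.

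\begin{proof}[Proof of Proposition~\ref{p:red}]
The functions $F_0(y)=y_0+y_1$ and $F_1(y)=y_0^3+y_1^3$ always have the same sign. For $\alpha,\beta\in\{0,1\}$, Bob's type $\alpha\beta$ maximizes the function that equals $F_\alpha$ where $y_0+y_1\ge0$ and $F_\beta$ elsewhere. It is continuous and strictly increasing. The choice between $(2,0)$ and $(1.2,1.2)$ reveals $\alpha$, and the choice between their negatives reveals $\beta$. Let $t$ and $t'$ maximize expected payoff, with beliefs that are uniform on $\{00,11\}$ and on $\{01,10\}$ respectively. Their hierarchies differ at the second level.

If a menu contains an act with $y_0+y_1\ge0$, Bob's choice from it depends only on $\alpha$. Otherwise it depends only on $\beta$. In both cases his least best reply has the same distribution under the two beliefs. So $t$ and $t'$ play identically along the sequence of least best replies that starts from constant strategies, and Lemma~\ref{l:seq} applies.
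\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:static}]
Give Bob the four intervals of Section~\ref{s:ex}. As shown there, in every menu two of his types share a best reply. This remains true under regret, since the four types subtract the same benchmark and then maximinimize.

Let $P$ be a closed Euclidean ball of positive radius inside the simplex of distributions on the four types, centered at the uniform distribution. Let $P'$ be the convex hull of the compact set of those points of $P$ that have two equal coordinates. A boundary point of $P$ with four distinct coordinates is extreme in $P$, so it is not in $P'$. Give $t$ the priors $P$ and $t'$ the priors $P'$. By Section~\ref{a:id}, distinct compact convex sets of priors give distinct choice functions under either criterion. Thus Bob's types differ at the first level, and $t$ and $t'$ differ at the second.

Let $v\in\R^4$ have two equal coordinates. Averaging a minimizer of $p\cdot v$ over $P$ with its image under the swap of these coordinates gives a minimizer in $P'$. Hence $\min_{p\in P}p\cdot v=\min_{p\in P'}p\cdot v$.

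In a static game, take a reply sequence that starts from constant strategies and in which, at every step, two of Bob's types play the same action. Against such a strategy, all payoff vectors of Ann, and all her regret vectors, agree in the two corresponding coordinates. So $t$ and $t'$ have the same best replies at every step, and we let them play identically. Lemma~\ref{l:seq} concludes the proof.
\end{proof}

\subsection{Proposition~\ref{p:unif}}

For a valuation we have $\pi(\theta_i(t),K)=\max_{m\ge2}I_t(f_m)-I_t(f_1)$, so tests are well defined and measurable without (C). Let $\mathcal A_i$ be the uniform closure of their span. Every test has the form $F(I_t(f_1),\dots,I_t(f_k))$, where $F$ is continuous and the $f_m$ are built from tests.

Conversely, every function of this form is in $\mathcal A_i$. Indeed, the vector $(I_t(f_m))_m$ stays in a compact box. The test for the menu $(0,f_1-c_1e,\dots,f_k-c_ke)$ is a continuous function $F_{c,\delta}$ of this vector, and as $\delta\downarrow0$, $F_{c,\delta}$ tends to the indicator of $\{y\mid y\le c\}$. A signed measure on the box that annihilates all $F_{c,\delta}$ is therefore zero, so their span is dense.

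It follows that $\mathcal A_i$ is an algebra, and that it contains $t\mapsto I_t(f)$ for all $f$ built from tests. By the Lipschitz condition the same holds for all $f$ built from members of the $\mathcal A_j$. Hence $\mathcal H_i\subseteq\mathcal A_i$.

Next, the convergence in Section~\ref{a:impl} is now uniform in $t$, and (C) is not needed for it. Assume this for the tests before $\tau_h$. Then the menus at the lot $(h,k)$ are within some $\eta_n\to0$ of $K^{k\delta/n}$ in the supremum norm, uniformly over $k$ and over conjectures supported in $R^{h-1}$. Action $1$ is the only best reply if $k\delta/n>\pi+2L\eta_n$, and it is not a best reply if $k\delta/n<\pi-2L\eta_n$. So both fractions are within $2L\eta_n/\delta+2/n$ of $\tau_h(t)$.

Finally, approximate $\psi$ within $\varepsilon/2$ by a finite sum $c_0+\sum_hc_h\tau_h$. For large $n$, the game $G_n$ and the function $Y=c_0+\sum_hc_hY(\tau_h)$ have the required property.

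\end{document}
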